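\documentclass[journal]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Secret Writing on Dirty Paper: A Clean-Paper View}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
El-Halabi, Liu, Georghiades and Shamai determined, to within half a bit, the secrecy capacity of the degraded Gaussian wiretap channel with interference known at the transmitter. We give a short proof of their theorem, with the same bounds, which cites no coding theorem other than Shannon's for the Gaussian channel. The transmitter cancels the interference completely, so that both receivers see an ordinary wiretap code. One estimate of the information leakage then gives both secrecy and the power constraint. No covering lemma is needed. The same viewpoint gives a one-shot proof of their result for the linear deterministic model.
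\end{abstract}

\begin{IEEEkeywords}
Dirty-paper coding, secrecy capacity, side information, transportation inequality, wiretap channel
\end{IEEEkeywords}

\section{Introduction}
A transmitter that knows the interference on its channel in advance can fit its signal to that interference. Building on the work of Gel'fand and Pinsker \cite{GP}, Costa \cite{Costa} showed that in the Gaussian case the interference then costs no rate at all.

Mitrpant, Vinck and Luo \cite{MVL} and Chen and Vinck \cite{CV} added an eavesdropper to this problem and obtained achievable secrecy rates by double binning. El-Halabi, Liu, Georghiades and Shamai \cite{ELGS} named the degraded Gaussian version ``secret writing on dirty paper.'' Their main theorem \cite[Theorem~3]{ELGS} gives lower and upper bounds on its secrecy capacity that differ by at most half a bit.

The difficult part is the lower bound, which \cite{ELGS} obtains by evaluating the coding theorem of \cite{CV}. There the encoder searches a bin for a codeword that matches the interference. One must show that the search succeeds, and then establish reliability and secrecy for a codeword chosen in this way. The later proof of Goldfeld, Cuff and Permuter \cite{GCP}, which gives a more general rate and semantic security for finite alphabets, uses a likelihood encoder and a soft-covering lemma to compare the true distribution with an idealized one.

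In this paper, we arrange for the codeword to be \emph{exactly} uniform and for the interference to be cancelled \emph{exactly}. There is then no search that can fail and no approximation of distributions. Reliability and secrecy are those of a wiretap code on clean paper. Only the power spent on cancellation remains to be bounded, and it is controlled by the same mutual information that bounds the leakage.

The ingredients have the following sources. The leakage estimate is Wyner's \cite{Wyner}. The inequality that turns it into a power bound is Talagrand's \cite{Tal}; we include its short proof. Transportation inequalities were applied to the outputs of good codes, for converse results, by Polyanskiy and Verd\'u \cite{PV} and by Polyanskiy and Wu \cite{PW}. The closest earlier idea is that of Goldfeld and Permuter \cite{GoP}, who turn a finite-alphabet stealth wiretap code into a Gel'fand--Pinsker code by letting the eavesdropper's signal play the role of the state. They require that signal to be nearly i.i.d.\ in total variation. Our observation is that, for additive interference, closeness in mean square is enough, because the transmitter can absorb the difference into its input. A leakage of $o(n)$ therefore suffices, and Fano's inequality provides it.

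Sec.~\ref{sec:clean} sets up the clean-paper code, and Sec.~\ref{sec:dirty} proves the half-bit theorem. Together with Appendix~\ref{app:tal}, they contain the whole proof. Sec.~\ref{sec:det}, which is logically independent, treats the linear deterministic model of \cite{ELGS}. Sec.~\ref{sec:con} contains closing remarks.

\section{Writing on Clean Paper}\label{sec:clean}
Logarithms are natural, so half a bit is $\frac12\log2$. We write $C(x):=\frac12\log(1+x)$ and $x^+:=\max\{x,0\}$. Signals are vectors in $\mathbb{R}^n$, where $n$ is the block length, and a \emph{standard} Gaussian vector has law $\mathcal{N}(0,I_n)$.

\subsection{Gaussian Codebooks}
We use Shannon's random coding theorem in the following form \cite[Sec.~9.1]{CT}.

\begin{quote}
Fix $\gamma\geq0$. Let $U_1,\ldots,U_K$ and $Z$ be standard Gaussian and let $J$ be uniform on $\{1,\ldots,K\}$, all independent. If $\limsup\frac1n\log K<C(\gamma)$, then $J$ can be decoded from $\sqrt\gamma\,U_J+Z$ and the codebook, with an error probability (averaged over the codebook) that tends to zero.
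\end{quote}

Letting the rate approach $C(\gamma)$ slowly enough, we obtain a sequence $K=K_n$ for which this conclusion holds and
\[
\log K=nC(\gamma)+o(n).
\]
(For $\gamma=0$, take $K=1$.) Now give each of $M$ messages its own codebook of this size. Thus $\cC:=\{U_{w,j}\}$ consists of $MK$ independent standard Gaussian vectors, the pair $(W,J)$ is uniform, and $\cC$, $(W,J)$ and $Z$ are independent. Put
\[
U:=U_{W,J}\quad\mbox{and}\quad T:=\frac{\sqrt\gamma\,U+Z}{\sqrt{1+\gamma}}.
\]
We think of $T$ as the signal of a \emph{virtual} eavesdropper. Both $U$ and $T$ are standard Gaussian, and $I(W,J,\cC;T)=I(U;T)=nC(\gamma)$. Since $J$ can be decoded from $(T,W,\cC)$, Fano's inequality gives
\begin{align}
I(W,\cC;T)&=I(W,J,\cC;T)-I(J;T|W,\cC)\nonumber\\
&=nC(\gamma)-\log K+H(J|T,W,\cC)\nonumber\\
&=o(n).\label{eq:key}
\end{align}

\subsection{From Small Leakage to Independence}
By \eqref{eq:key}, $T$ is a standard Gaussian vector that carries little information about the message and the codebook. The interference on dirty paper is a standard Gaussian vector that carries none. The next lemma connects the two. It is a conditional form of Talagrand's inequality \cite{Tal} and is proved in Appendix~\ref{app:tal}.

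\begin{lemma}\label{lem:tal}
There is a standard Gaussian vector $\tilde S$, a function of $(W,\cC,T)$, which is independent of $(W,\cC)$ and satisfies
\begin{equation}
\E\|T-\tilde S\|^2\leq2I(W,\cC;T).\label{eq:tal}
\end{equation}
\end{lemma}

\section{Secret Writing on Dirty Paper}\label{sec:dirty}
In the degraded Gaussian model, the legitimate receiver and the eavesdropper observe, respectively,
\begin{equation}
Y_1=h_1X+g_1S+N_1\quad\mbox{and}\quad Y_2=\beta Y_1+N.
\label{eq:ch}
\end{equation}
Here $h_1$, $g_1$ and $\beta$ are known real constants with $|\beta|\leq1$. The interference $S$ and the noise $N_1$ are standard Gaussian, $N$ has law $\mathcal{N}(0,(1-\beta^2)I_n)$, and the message $W$ is uniform on $M=\lceil e^{nR}\rceil$ values. These four are independent. Note that $N_2:=\beta N_1+N$ is standard Gaussian.

The transmitter forms $X$ from $W$, $S$ and private randomness, subject to $\E\|X\|^2\leq n$. A rate $R$ is achievable if $W$ can be decoded from $Y_1$ with vanishing error probability while $I(W;Y_2)=o(n)$. The secrecy capacity $C_s$ is the supremum of the achievable rates.

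\begin{theorem}[{\cite[Theorem~3]{ELGS}}]\label{thm:main}
Let $P:=h_1^2+g_1^2$. For the channel \eqref{eq:ch},
\begin{align}
C_s&\geq\left(\min\left\{\tfrac12\log\tfrac{(1+P)h_1^2}{P},\;
\tfrac12\log\tfrac{1+P}{1+\beta^2P}\right\}\right)^+\label{eq:lb}\\
C_s&\leq\min\left\{\tfrac12\log(1+h_1^2),\;
\tfrac12\log\tfrac{1+2P}{1+2\beta^2P}\right\}\label{eq:ub}
\end{align}
where the lower bound is read as zero if $h_1=0$. The two bounds differ by at most half a bit.
\end{theorem}

\subsection{Proof of the Lower Bound}
We may assume that $h_1\neq0$ and, replacing $S$ by $-S$ if necessary, that $g_1\geq0$. The minimum in \eqref{eq:lb} equals
\[
C(P)-C\big(\max\{g_1^2/h_1^2,\;\beta^2P\}\big).
\]
Let $R>0$ be smaller than this number. By continuity, there is a $\theta\in(0,h_1^2)$ such that $R<C(p)-C(\gamma)$, where
\[
p:=\theta+g_1^2\quad\mbox{and}\quad\gamma:=\max\{g_1^2/\theta,\;\beta^2p\}.
\]
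Take the random codebook of Sec.~\ref{sec:clean} with this $\gamma$.

\emph{Encoding.} By Lemma~\ref{lem:tal}, $(W,\cC,\tilde S)$ has the same law as $(W,\cC,S)$. The transmitter draws $(J,T)$ from its conditional law given $(W,\cC,\tilde S)$, with the actual interference $S$ in place of $\tilde S$. Then $(W,\cC,J,T,S)$ has exactly the joint law constructed in Sec.~\ref{sec:clean}. With $V:=\sqrt p\,U_{W,J}$, the transmitter sends
\[
X:=(V-g_1S)/h_1.
\]
The interference cancels, leaving
\begin{equation}
Y_1=V+N_1\quad\mbox{and}\quad Y_2=\beta V+N_2.\label{eq:clean}
\end{equation}

\emph{Reliability.} The pair $(W,J)$ is uniform and independent of $\cC$, and its rate tends to $R+C(\gamma)<C(p)$. By Shannon's theorem, it can be decoded from $Y_1$.

\emph{Secrecy.} Since $\beta^2p\leq\gamma$, the channel from $U$ to $Y_2$ can be simulated by scaling $T$ and adding independent Gaussian noise. By data processing and \eqref{eq:key},
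\[
I(W;Y_2|\cC)\leq I(W,\cC;T)=o(n).
\]

\emph{Power.} Since $\gamma\geq g_1^2/\theta$, we have $p\gamma/(1+\gamma)\geq g_1^2$. Hence the coordinates of $V-g_1T$, which are i.i.d.\ centered Gaussian, have variance
\[
p+g_1^2-2g_1\sqrt{p\gamma/(1+\gamma)}\leq p-g_1^2=\theta.
\]
Now write
\begin{equation}
h_1X=(V-g_1T)+g_1(T-S).\label{eq:split}
\end{equation}
By \eqref{eq:key} and \eqref{eq:tal}, $\E\|T-S\|^2=o(n)$. The triangle inequality in $L^2$ then gives $h_1^2\,\E\|X\|^2\leq n\theta+o(n)$.

\emph{Fixing the codebook.} By Markov's inequality, the event $\E[\|X\|^2\,|\,\cC]\leq n$ has probability at least $1-\theta/h_1^2-o(1)$, which stays away from zero. As functions of $\cC$, the error probability and the leakage divided by $n$ tend to zero in mean, and hence in probability. Some sequence of fixed codebooks therefore meets all three requirements, which proves \eqref{eq:lb}.\hfill\IEEEQED

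\subsection{Proof of the Upper Bound}
We use the same two relaxations as \cite{ELGS}, but apply them directly to the block. Consider codes that achieve a rate $R$. First reveal $S$ to the receiver. By Fano's inequality and the independence of $W$ and $S$,
\begin{align*}
nR-o(n)&\leq I(W;Y_1|S)\\
&\leq h(h_1X+N_1)-h(N_1)\leq nC(h_1^2).
\end{align*}

Next regard $V:=h_1X+g_1S$ as the input of the ordinary Gaussian wiretap channel \eqref{eq:clean}. Its power $Q:=\frac1n\E\|V\|^2$ is at most $2P$. The converse for that channel is classical \cite{LH}; we derive it by a known data-processing argument (compare \cite{CR}). Fano's inequality, secrecy and the Markov chain $W\to V\to Y_1\to Y_2$ give
\begin{align*}
nR-o(n)&\leq I(W;Y_1|Y_2)\\
&\leq I(V;Y_1|Y_2)=h(Y_1)-h(Y_2).
\end{align*}
Let $G_1$ and $G_2$ have i.i.d.\ centered Gaussian coordinates of variance $1+Q$ and $1+\beta^2Q$, respectively. Since $\E\|Y_k\|^2=\E\|G_k\|^2$, we have $h(Y_k)=h(G_k)-D(Y_k\|G_k)$. The channel $y\mapsto\beta y+N$ takes $Y_1$ to $Y_2$ and the law of $G_1$ to that of $G_2$, so $D(Y_2\|G_2)\leq D(Y_1\|G_1)$. Therefore
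\[
h(Y_1)-h(Y_2)\leq h(G_1)-h(G_2)=n\Delta(Q)
\]
where $\Delta(x):=C(x)-C(\beta^2x)$. As $|\beta|\leq1$, the function $\Delta$ is nonnegative and nondecreasing. Thus $R\leq\Delta(2P)$, which proves \eqref{eq:ub}.\hfill\IEEEQED

\subsection{Proof of the Half-Bit Gap}
Both bounds vanish if $h_1=0$. Otherwise, let $c$ be the first term of the minimum in \eqref{eq:lb}. The lower bound is $\min\{c^+,\Delta(P)\}$ and the upper bound is $\min\{C(h_1^2),\Delta(2P)\}$. Since $c\geq\frac12\log h_1^2$, we may compare them term by term:
\begin{align*}
C(h_1^2)&\leq\tfrac12\log\big(2\max\{1,h_1^2\}\big)\leq c^++\tfrac12\log2\\
\Delta(2P)&\leq C(2P)-C(\beta^2P)\leq\Delta(P)+\tfrac12\log2.
\end{align*}
Theorem~\ref{thm:main} follows.\hfill\IEEEQED

\smallskip
The theorem remains true if $\|X\|^2\leq n$ is required in every block and not just in expectation; see Appendix~\ref{app:pow}.

\section{Linear Deterministic Model}\label{sec:det}
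The interference can also be treated as a second eavesdropper in the linear deterministic model \cite{ADT} that motivated \cite{ELGS}. In one use of this channel, the input $x$ and the interference $s$ lie in $\mathbb{F}_2^q$, where $q:=\max\{n_1,n_2,m_1,m_2\}$ and the gains $n_k$, $m_k$ are nonnegative integers. The interference is uniform, independent across uses, and known non-causally at the transmitter. For $k=1,2$, the output $Y_k$ consists of the bits
\begin{equation}
x_{n_k-t}\oplus s_{m_k-t},\qquad t=0,\ldots,q-1\label{eq:forms}
\end{equation}
where $x_i=s_i=0$ for $i\leq0$. Rates for this model are in bits.

\begin{theorem}[{\cite[Theorem~2]{ELGS}}]\label{thm:det}
If $n_1-m_1=n_2-m_2$, then $C_s=(n_1-n_2)^+$. Otherwise, $C_s=\max\{m_1,n_1-n_2+m_2\}$ when $n_1>m_1$ and $n_2>m_2$, and $C_s=n_1$ in the remaining cases.
\end{theorem}

Let $\cL_k$ be the space of linear forms in $(x,s)$ spanned by \eqref{eq:forms}, and let $\cL_0$ be spanned by $s_1,\ldots,s_q$. Put
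\[
r_k:=\dim\cL_1-\dim(\cL_1\cap\cL_k),\qquad k=0,2.
\]
Theorem~\ref{thm:det} follows from the next proposition, which restates the rank formula of \cite{ELGS}, and the dimension count in Appendix~\ref{app:det}. The scheme is coset coding in the style of \cite{OW}.

\begin{proposition}\label{prop:det}
We have $C_s=\min\{r_0,r_2\}$. This rate is achieved in a single channel use, with no error and no leakage.
\end{proposition}

\begin{IEEEproof}
Over $n$ uses, let $B_0$ be the interference sequence and $B_2$ the eavesdropper's sequence. Given $B_k$, the legitimate receiver's sequence takes at most $2^{nr_k}$ values. Since $I(W;B_k)=o(n)$ for $k=0,2$, Fano's inequality gives $R\leq r_k$.

For achievability, let $\cM$ be a maximal subspace of $\cL_1$ that meets both $\cL_0$ and $\cL_2$ only in zero. Suppose that $\dim\cM<\min\{r_0,r_2\}$. Then $\cM+(\cL_1\cap\cL_0)$ and $\cM+(\cL_1\cap\cL_2)$ are proper subspaces of $\cL_1$. No vector space is the union of two proper subspaces, so some form in $\cL_1$ lies outside both. Adding it to $\cM$ contradicts maximality. Hence $\dim\cM\geq\min\{r_0,r_2\}$.

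Take $(x,s)$ uniform, and let $W$ list the values of a basis of $\cM$. Then $W$ is uniform, is a function of $Y_1$, is independent of $s$, and is independent of $Y_2$. The transmitter realizes this joint law by drawing $x$ from its conditional law given $(W,s)$.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:con}
Both bounds of Theorem~\ref{thm:main} come from viewing $h_1X+g_1S$ as the input of a channel without interference. For the lower bound, a code that hides its message from one virtual eavesdropper does two jobs. The condition $\gamma\geq\beta^2p$ makes it secret from the real eavesdropper, and the condition $\gamma\geq g_1^2/\theta$ makes it cheap enough to write over the interference.

The secrecy criterion in Sec.~\ref{sec:dirty} is the normalized one of \cite{ELGS}. The argument does not give the stronger notion studied in \cite{GCP}, and it does not narrow the gap between the two bounds.

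\appendices

\section{Proof of Lemma~\ref{lem:tal}}\label{app:tal}
We follow Talagrand's coordinate-by-coordinate rearrangement \cite{Tal}, written with differential entropies as in \cite{Rioul}.

Let $A_i:=(W,\cC,T_1,\ldots,T_{i-1})$, let $F_i$ be the conditional distribution function of $T_i$ given $A_i$, and let $\Phi$ be the standard Gaussian distribution function. Given $A_i$, the law of $T_i$ is a finite mixture of Gaussians of variance $1/(1+\gamma)$. Hence $\phi_i:=F_i^{-1}\circ\Phi$ is a smooth bijection of $\mathbb{R}$ with positive derivative and at most linear growth.

Define $\tilde S_i$ by $T_i=\phi_i(\tilde S_i)$. It is standard Gaussian and independent of $A_i$. Since $A_i$ determines $(W,\cC,\tilde S_1,\ldots,\tilde S_{i-1})$, the vector $\tilde S$ is standard Gaussian and independent of $(W,\cC)$.

Conditionally on $A_i$, we change variables, apply $\log u\leq u-1$, and integrate by parts against the Gaussian density. Averaging over $A_i$ gives
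\begin{align*}
h(T_i|A_i)-h(\tilde S_i)&=\E\log\phi_i'(\tilde S_i)\\
&\leq\E\,\phi_i'(\tilde S_i)-1\\
&=\E[\tilde S_iT_i]-1\\
&=-\tfrac12\E(T_i-\tilde S_i)^2
\end{align*}
where the last step uses $\E T_i^2=\E\tilde S_i^2=1$. Since $h(\tilde S)=h(T)$, the left-hand sides sum to $h(T|W,\cC)-h(T)=-I(W,\cC;T)$. This is \eqref{eq:tal}.

\section{A Power Constraint on Every Block}\label{app:pow}
Only the lower bound needs attention. By \eqref{eq:split}, the law of large numbers for $V-g_1T$, and Markov's inequality for $\|T-S\|^2$, the event $\cE:=\{\|X\|^2>n\}$ has vanishing probability. We may choose the fixed codebooks to have this property as well.

Send zero on $\cE$, and let $Y_2'$ be the eavesdropper's new signal. The error probability grows by at most $\Pr(\cE)$. Since $Y_2'=Y_2$ outside $\cE$,
\begin{align*}
H(W|Y_2)&\leq\log2+H(W|Y_2,1_\cE)\\
&\leq\log2+\Pr(\cE)\log M+H(W|Y_2').
\end{align*}
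The leakage therefore grows by at most $o(n)$.

\section{Proof of Theorem~\ref{thm:det}}\label{app:det}
For fixed $k$, the nonzero forms in \eqref{eq:forms} involve disjoint sets of variables, so nothing cancels in a sum of them. It follows that $\dim\cL_k=\max\{n_k,m_k\}$ and that in $\cL_k$:
\begin{itemize}
\item the forms in $x$ alone are spanned by the $x_i$ with $i\leq n_k-m_k$;
\item the forms in $s$ alone are spanned by the $s_i$ with $i\leq m_k-n_k$;
\item in any form involving both, the largest index of $x$ minus the largest index of $s$ equals $n_k-m_k$.
\end{itemize}
The second fact gives $r_0=\max\{n_1,m_1\}-(m_1-n_1)^+=n_1$. We now evaluate Proposition~\ref{prop:det}.

Case 1: $n_1-m_1=n_2-m_2$. One of $\cL_1$ and $\cL_2$ contains the other, so $C_s=r_2=(n_1-n_2)^+$.

Case 2: $n_1-m_1\neq n_2-m_2$. By the third fact, no form in $\cL_1\cap\cL_2$ involves both $x$ and $s$. If $n_1>m_1$ and $n_2>m_2$, the intersection is spanned by $x_1,\ldots,x_d$ with $d:=\min\{n_1-m_1,n_2-m_2\}$, so
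\[
C_s=r_2=n_1-d=\max\{m_1,\;n_1-n_2+m_2\}.
\]
Otherwise, one of the two spaces has no nonzero form in $x$ alone. Then $\cL_1\cap\cL_2\subseteq\cL_0$, so $r_2\geq r_0$ and $C_s=n_1$.

\end{document}
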